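\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\def\met{E_T^{\rm miss}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Exact background cancellation in gauge boson fusion\\
as a probe of staus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Staus that are close in mass to the lightest neutralino cannot be fully separated from $W$-pairs by any kinematic cut. We show that a weighted count of events achieves what cuts cannot. For stau-pairs produced with forward jets, there is a weight for which the $\tau\tau jj$, $Wjjj$, $WWjj$ and $t\bar t$ backgrounds have exactly zero mean, whatever their rates, production spectra and polarisations, while the signal does not. We prove this at the parton level for arbitrary stau mixing, with the acceptance cuts in force. For full lepton acceptance we also give an explicit sum rule, valid for off-shell $W$'s, and find the sharp recoil above which it reveals the stau. No numerical mass reach is claimed.
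\end{abstract}

\pacs{12.60.Jv, 13.35.Dx, 13.85.Rm}

\maketitle

\noindent
Supersymmetry (SUSY) can stabilise the electroweak scale and still respect flavour constraints if only the third family of sfermions is light \cite{ckn}. With such an inverted hierarchy, the stau may be the only charged slepton produced at the Large Hadron Collider (LHC). It is hard to find, because its rate is small and its decay into a $\tau$ and a neutralino closely resembles that of a $W$.

Konar and Mukhopadhyaya \cite{km} proposed looking for it in gauge boson fusion. For their benchmark, cuts left a signal of 0.31 fb over a computed background of 0.38 fb. Later calculations found much smaller electroweak rates for slepton-pairs \cite{cho,kz}, below 0.1 fb for left-handed sleptons heavier than 150 GeV. We therefore make no use of the rates in \cite{km}.

Meanwhile ATLAS has excluded degenerate staus up to 500 GeV when the neutralino is light \cite{atlas24}. Compressed spectra remain largely open. The latest search excludes masses up to 115 GeV at a splitting of 30 GeV in one channel, and nothing when its channels are combined \cite{atlas26}. These analyses take their backgrounds from simulation and control samples.

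The standard exact way to remove $W$-pairs is the stransverse mass cut $M_{T2}>m_W$ \cite{mt2}. It is the best possible cut of its kind, since it rejects precisely the events that are kinematically consistent with two $W$ decays \cite{chenghan}. However, for stau mass $m$ and neutralino mass $m_\chi$, it rejects the whole signal as well when
\beq
m^2-m_\chi^2<m_W^2 .
\label{blind}
\eeq

Here we remove this barrier by letting events carry weights of either sign. We show that:\\
(a) All four backgrounds of \cite{km} can be cancelled exactly and simultaneously while the signal survives. This holds with the cuts of \cite{km}, both inside and outside the region (\ref{blind}).\\
(b) The cancellation needs no knowledge of parton densities, QCD corrections, veto survival probabilities, jet fake rates or spin correlations, and no control sample.\\
(c) With full lepton acceptance it takes the form of a linear relation among 36 bins, which holds for any $W$ virtuality.

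Several earlier ideas enter our argument. Kawabata {\it et al.} \cite{kawabata} built weights whose mean is independent of the velocity of a single parent. The parent must be scalar or unpolarised, and lepton cuts spoil the property. Projections on the recoil axis, and their endpoints, are due to Matchev and Park \cite{mp}. That kinematic singularities can stand out over a smooth background was stressed by Kim \cite{kim}; we shall not need to assume smoothness. Embedding \cite{embed} predicts genuine $\tau$-pairs from a dimuon sample, but does not cover fakes. The differential equation below is an analogue of John's condition on line integrals \cite{john}. We have not found it, or either cancellation result, in the collider literature.

We consider the process
\beq
pp\to j_fj_f\,\tilde\tau\tilde\tau\to j_fj_f\,l\,j_\tau+\met ,
\eeq
where $j_f$ is a forward jet and each stau decays into $\tau\chi^0_1$, with $0<m_\chi<m$. Let $\vec p_1$ and $\vec p_2$ be the momenta of the lepton $l$ and the $\tau$-jet $j_\tau$. Their components along a transverse axis $x$ are called $a$ and $b$. An event is recorded as
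\beq
y=(\vec p_1,\vec p_2,\vec U,\rho),\qquad \rho=m_{j_\tau}^2/m_\tau^2 ,
\eeq
where $\vec U=\vec p_{1T}+\vec p_{2T}+\vec p_T^{\;\rm miss}$ is the recoil against the other jets. Nothing will depend on how these jets arise, so Drell-Yan production with QCD jets is included.

Our assumptions are as follows:\\
(a) Momenta are measured exactly, leptons are massless, and photon radiation is neglected.\\
(b) The $\tau$ decays collinearly, leaving a visible momentum fraction $z$.\\
(c) The $W$ is on shell. This will be dropped for the explicit sum rule.\\
Exact momenta and on-shell $W$'s are also needed for the $M_{T2}$ endpoint to be exact.

For a left-handed or right-handed $\tau^-$, and their antiparticles, the leptonic spectra are \cite{bhm}
\beq
f_L=\tfrac43(1-z^3),\qquad f_R=2(1-3z^2+2z^3).
\label{frag}
\eeq
For a hadronic state of fixed mass, the spectrum is linear in $z$ on $\rho\le z\le1$ and zero elsewhere \cite{bhm}.

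In a background event, each of the two observed objects belongs to a `branch'. This is either a $W$, decaying into $l\nu$ or $\tau\nu$, or a `bare' particle. By the latter we mean a single $\tau$, or an object measured in full, such as a jet faking a $\tau$. If the branches contain all the neutrinos, the $x$-components $K_{1,2}$ of their momenta obey
\beq
K_1+K_2=U_x .
\label{cons}
\eeq
The first four rows of table \ref{tab} list the possibilities, which include the four backgrounds of \cite{km}. The last row adds an on-shell $Z\to\tau\tau$ with any further invisible particles, as in $ZZ$ production. The joint distribution of branch momenta, spins and jets is left completely arbitrary.

\begin{table}[t]
\caption{\label{tab} The backgrounds that are cancelled. The proof requires the last column to be non-zero at the chosen event, both as it stands and with $p_2\to p_2/\rho$. Here $\kappa(x)=x-m_W^2/4x$.}
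\begin{ruledtabular}
\begin{tabular}{lll}
Process & Branches & Factor\\
\hline
$\tau\tau jj$ & bare, bare & $a+b-U_x$\\
$Wjjj$, fake $\tau$ & $W$, bare & $\kappa(a)+b-U_x$\\
$Wjjj$, fake $l$ & bare, $W$ & $a+\kappa(b)-U_x$\\
$WWjj$, $t\bar t$, $tW$ & $W$, $W$ & $\kappa(a)+\kappa(b)-U_x$\\
$Z(\tau\tau)$ + invisible & & $2p_1\cdot p_2-m_Z^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Let us first recall why cuts fail (see also \cite{chenghan,burns}). If $u_i$ is the invisible four-momentum from the $i$th stau, then
\begin{align}
&2(p_{iT}u_{iT}-\vec p_{iT}\cdot\vec u_{iT})\nonumber\\
&\qquad\le 2p_i\cdot u_i=z_i(m^2-m_\chi^2).
\end{align}
In the region (\ref{blind}) this is below $m_W^2$. A neutrino with transverse momentum $\vec u_{iT}$ can then be given a rapidity for which it forms an on-shell $W$ with $p_i$. Thus, beam energy permitting, every signal event is also a possible $W$-pair event.

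We shall need the boundary of the signal region. Let a parent of mass $M$ and momentum $P$, with $P_x=K$, emit a massless particle of rest-frame energy $\delta M/2$. For the $W$ one has $\delta=1$, and for the stau $\delta=1-m_\chi^2/m^2$. Evaluating the product of $p$ with the four-vector $e=(0,\hat x)$ in the rest frame gives
\beq
p_x=\frac{\delta}{2}\left(K+\sqrt{K^2+M^2}\,\cos\vartheta\right),
\label{px}
\eeq
where $\vartheta$ is measured from the spatial part of $e$. For the stau, the largest value of $p_x$ and its inverse function are
\begin{align}
A(K)&=\frac{\delta}{2}\left(K+\sqrt{K^2+m^2}\right),\nonumber\\
k(x)&=\frac{x}{\delta}-\frac{\delta m^2}{4x}\qquad(x>0).
\end{align}
Since $k$ is increasing and $z\le1$, signal events with $a,b>0$ satisfy
\beq
\Phi(y)\equiv k(a)+k(b)-U_x\le0 .
\label{edge}
\eeq
Equality can be reached for any $\vec p_1,\vec p_2$ with $a,b>0$. One takes $z_1=z_2=1$ and the stau momenta
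\beq
P_i=\left(1+\frac{\delta^2m^2}{4p_{ix}^2}\right)\frac{p_i}{\delta}
-\frac{\delta m^2}{2p_{ix}}\,e ,
\label{Pedge}
\eeq
for which $P_i^2=m^2$, $(P_i-p_i)^2=m_\chi^2$ and $P_{ix}=k(p_{ix})$. We call these configurations edge events.

Our main tool is an identity that trades the unseen parent momentum for derivatives in the visible one. Write $\theta=\vec p\cdot\nabla$ and $s=\theta+1$. For an isotropic decay and any smooth function $g(\vec p)$, the averages over the decay obey
\begin{align}
&K\,\langle s^2g\rangle=\langle Dg\rangle ,\label{id}\\
&D=\frac{p_x}{\delta}\,s(s+1)+\frac{\delta M^2}{4}
\left(p_x\nabla^2-2s\,\partial_x\right).\nonumber
\end{align}

To prove it, rescale $p$ so that $\delta=1$. Then $D$ is the $x$-component of
\begin{align}
D^\mu&=p^\mu s(s+1)-\tfrac14M^2B^\mu ,\nonumber\\
B^\mu&=p^\mu\Box-2s\,\partial^\mu ,
\end{align}
with $\theta$ now read as $p^\nu\partial_\nu$. The operator $B^\mu$ is that of Bargmann and Todorov \cite{bt}. For any function $h$, at $p^2=0$,
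\beq
B^\mu(p^2h)=p^\mu(8+4\theta)h-4p^\mu(\theta+2)h=0 .
\eeq
Hence $D^\mu$ acts covariantly on functions on the light cone, however they are extended off it. It is therefore enough to check $P^\mu\langle s^2g\rangle=\langle D^\mu g\rangle$ in the rest frame, with $g$ independent of $p^0$.

In that frame the daughter has $E=|\vec p\,|=M/2$, and $E^2\nabla^2=s(s-1)-\ell(\ell+1)$ on the partial wave $\ell$. Only $g=\gamma(E)$ contributes to the time component, which is
\beq
E\,[s(s+1)+s(s-1)]\gamma=Ms^2\gamma .
\eeq
Only $g=\gamma(E)\,p_i/E$ contributes to the $i$th space component. For it $\langle\partial_ig\rangle=(s+1)\gamma/3E$, so that component is
\beq
\frac E3\,[s(s+1)+s(s-1)-2-2(s^2-1)]\gamma=0 .
\eeq
This establishes (\ref{id}).

Put $H=s^2$ for a decaying parent. A bare particle obeys $K\langle Hg\rangle=\langle Dg\rangle$ trivially, with $H=1$ and $D=p_x$. For two branches with independent isotropic decays, eq.~(\ref{cons}) now gives
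\beq
\big\langle\,(D_1H_2+H_1D_2-U_xH_1H_2)\,g\,\big\rangle=0
\label{pde}
\eeq
for every $g(y)$, before any $\tau$ decays. The unseen momenta have dropped out. Eq.~(\ref{pde}) is thus a differential equation for the event distribution, valid for any production mechanism. It also holds inside any acceptance region, since $g$ can be supported there.

To include polarisation and $\tau$ decays, and to treat all backgrounds at once, we use two standard theorems. Recall that the principal symbol of a differential operator is its highest-order part, with $\partial$ replaced by a covector $\xi$. Transposition changes it at most by a sign. Let ${\cal D}$ be the ring of differential operators with coefficients analytic near a point $y_0$.\\
(a) Every finitely generated ${\cal D}$-module has a characteristic variety. For ${\cal D}/I$, with $I$ a left ideal, it is the common zero set of the principal symbols of $I$. The variety of a module is the union of those of any submodule and the corresponding quotient \cite{htt}.\\
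(b) Let $L\in{\cal D}$ and let a distribution $f$ satisfy $Lf=0$ near $y_0$. Suppose $f$ vanishes on one side of a smooth hypersurface through $y_0$ with conormal $\xi_0$. If the principal symbol of $L$ is non-zero at $(y_0,\xi_0)$, then $f$ vanishes in a neighbourhood of $y_0$. This is Holmgren's theorem \cite{horm}.

Fix $(y_0,\xi_0)$. We call a family $F$ of distributions {\it removable} if one operator in ${\cal D}$, with non-zero principal symbol at $(y_0,\xi_0)$, annihilates all its members on a common neighbourhood of $y_0$. Three rules follow:\\
(R1) If $F$ and $G$ are removable, so is the span of $F\cup G$.\\
(R2) If $F$ is removable, so is $QF$ for any $Q\in{\cal D}$.\\
(R3) If $QF$ is removable and $Q$ has non-zero principal symbol at $(y_0,\xi_0)$, then $F$ is removable.

Indeed, let $I_F$ be the left ideal of operators annihilating $F$ near $y_0$. Then $F$ is removable exactly when $(y_0,\xi_0)$ lies outside the characteristic variety of ${\cal D}/I_F$. The module ${\cal D}/(I_F\cap I_G)$ embeds in ${\cal D}/I_F\oplus{\cal D}/I_G$, which gives (R1). The map $L\mapsto LQ$ embeds ${\cal D}/I_{QF}$ in ${\cal D}/I_F$, which gives (R2). Rule (R3) holds because principal symbols multiply.

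We can now state the model-independent result.

\medskip
\noindent{\bf Result 1.} {\it Suppose that some edge event lies in the support of the stau production spectrum and passes all cuts strictly, with locally constant lepton and $\tau$ efficiencies. Then there is a smooth, bounded weight $w(y)$, supported inside the cuts, such that}
\beq
\int w\,d\sigma_{\rm bkg}=0,\qquad \int w\,d\sigma_{\rm sig}>0 .
\label{main}
\eeq
{\it The first equality holds for every background in table \ref{tab}, with any production spectrum and spin state.}
\medskip

\noindent
Isolation is implemented here by vetoing jets in two fixed cones around the directions of the lepton and the $\tau$-jet of the edge event. This is a cut on the jets alone. Such cuts, like the jet fake rate, only change the distribution of the branches, which is arbitrary anyway.

The proof has four steps. First, we choose an edge event $y_0$ and set $\xi_0=d\Phi$. The components of $\xi_0$ along $\vec p_1$ and $\vec p_2$ are of the form $\lambda\hat x$, with $\lambda=k'(a)$ and $k'(b)$, both positive. On such a covector $s$ has the symbol $\lambda p_x$. For a $W$, the operator $D$ then has the symbol
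\beq
\lambda^2p_x^3-\tfrac14m_W^2\lambda^2p_x=(\lambda p_x)^2\,\kappa(p_x).
\eeq
The symbol of the operator in (\ref{pde}) is therefore a non-zero multiple of the factor in table \ref{tab}. For the last row, the annihilating operator is simply multiplication by that factor.

On edge events $U_x=k(a)+k(b)$. Each of the first four factors then contains the term $(1-1/\delta)a$, and none of the five is identically zero. The same is true after $p_2\to p_2/\rho$. All are analytic in $\vec p_1,\vec p_2$, so an arbitrarily small displacement of $y_0$ among edge events makes them all non-zero. (We take the production spectrum to be supported throughout a neighbourhood of the edge event, as it is for any non-zero perturbative amplitude in the interior of phase space.)

Hence, for each row, the family of isotropic decay distributions $\mu$ is removable. Its members are labelled by the branch momenta and $\rho$, and in the last row also by $\vec U$. The family of their images $\mu'$ under $\vec p_2\mapsto\rho\vec p_2$ is removable too.

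Secondly, we include the $W$ spins. At fixed $W$ momentum the lepton tensor is quadratic in the lepton four-momentum. Any joint spin density matrix therefore multiplies $\mu$ by a polynomial of degree at most two in each of $p_1$ and $p_2$. There are finitely many such monomials, all analytic near $y_0$. By (R1) and (R2), the polarised families $\mu$ and $\mu'$ are removable.

Thirdly, we let the $\tau$'s decay. For either helicity the spectrum is a combination of $z^n$, $0\le n\le3$, on an interval $[r,1]$. Here $r=0$ for the lepton and $r=\rho$ for the jet. Put
\beq
Q=\prod_{n=0}^{3}(\theta+n+1),\qquad Q_n=\frac{Q}{\theta+n+1}.
\eeq
The following integrand is a total derivative, so
\begin{align}
&\int_r^1dz\,z^n\,(Qg)(z\vec p\,)\nonumber\\
&\qquad=(Q_ng)(\vec p\,)-r^{n+1}(Q_ng)(r\vec p\,).
\end{align}
Apply the transpose of $Q$ to the distribution after decay, once for each $\tau$. The outcome is a combination of a fixed finite set of differential operators acting on $\mu$ and $\mu'$. It is removable by (R1) and (R2). The symbol of $Q$ is $(\lambda p_x)^4\ne0$, so by (R3) the distributions after decay are removable.

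Finally, (R1) gives one operator $L$, with non-zero symbol at $(y_0,\xi_0)$, which annihilates all these distributions on a neighbourhood $\Omega$ of $y_0$. We shrink $\Omega$ to lie inside the cuts. Every background is an integral of such distributions. Thus $w=L^{t}g$ has zero mean in all of them, for any smooth $g$ of compact support in $\Omega$.

The signal distribution $f$ vanishes for $\Phi>0$ by (\ref{edge}), and $y_0$ belongs to its support. By Holmgren's theorem, $Lf$ cannot vanish on $\Omega$. Some $g$ therefore gives a non-zero signal mean, and we may take $w$ real and choose its sign. This proves (\ref{main}). The $\tau$ polarisation in the signal played no part, so the result holds for every stau mixing angle and neutralino composition.

The cuts of \cite{km} satisfy the hypothesis at least for $100~{\rm GeV}\le m\le1$ TeV and $\delta\ge0.05$, at $\sqrt s=14$ TeV. To see this, take (in GeV)
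\beq
a=b=A(-50),\qquad \vec p_{1,2}=(a,\pm(a+35),0).
\eeq
Balance the staus with two jets of $p_T=50$ GeV along $+\hat x$, at $\eta=\pm3.5$. Then $M_{j_fj_f}=1.65$ TeV, $\met>100$ GeV and $M_{lj_\tau}>70$ GeV. Both central objects are isolated, with $\eta=0$ and $p_T>35$ GeV. The bracket in (\ref{Pedge}) is below 3.62, so each stau has an energy, in GeV, below $\sqrt{2(m^2+50^2)}+127/\delta<4000$. The event has zero longitudinal momentum and needs less than 10 TeV. This range includes points deep inside the region (\ref{blind}), such as $(m,m_\chi)=(200,190)$ GeV.

The sum of $w$ over the observed events has a mean proportional to the luminosity ${\cal L}$, and this mean comes from the signal alone. Its variance is estimated from the same events by $\sum w^2$. The significance therefore grows as $\sqrt{\cal L}$, and no mismodelling of background production can bias it. An ordinary count, with a fractional error $\epsilon$ on the background, saturates at $S/\epsilon B$.

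Result 1 establishes that a weight exists, but does not display it. We now turn to a specific case in which it can be written down. Take the $x$-axis along $\vec U$, and let the $\tau$-jet be a pion of negligible mass. Choose $q>1$ and $\alpha_1,\alpha_2>0$, possibly as functions of $U=|\vec U|$, such that
\beq
\Lambda_1+\Lambda_2\le U,\qquad \Lambda_i=\alpha_iq^6 .
\label{grid}
\eeq
For $i,j=0,\dots,5$, let $N_{ij}$ be the expected number of events with
\beq
\alpha_1q^i\le a<\alpha_1q^{i+1},\qquad
\alpha_2q^j\le b<\alpha_2q^{j+1}.
\eeq
Any cuts on the other jets are allowed, as are $p_T$ thresholds below $\alpha_{1,2}$. Otherwise the lepton and pion must be accepted with constant efficiency. In particular, there is now no cut on their directions. Define coefficients by
\begin{align}
\sum_ic_it^i&=\Big(1-\frac tq\Big)^2\Big(1-\frac t{q^2}\Big)
\Big(1-\frac t{q^3}\Big)\Big(1-\frac t{q^4}\Big),\nonumber\\
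\sum_jc'_jt^j&=\Big(1-\frac tq\Big)^2\Big(1-\frac t{q^2}\Big)^2
\Big(1-\frac t{q^3}\Big).
\label{coef}
\end{align}

\medskip
\noindent{\bf Result 2.} {\it The backgrounds in the first four rows of table \ref{tab} obey}
\beq
\sum_{i,j=0}^5c_i\,c'_j\,N_{ij}=0 ,
\label{rule}
\eeq
{\it for $W$'s of any virtuality and spin state. If}
\beq
U>U_0\equiv\frac{m^2-m_\chi^2}{m_\chi},
\eeq
{\it the bins can be chosen so that the signal contributes a strictly positive amount to this sum. If $U\le U_0$, any bounded weight $w(a,b,U)$ supported in $a,b>0$ that cancels all these backgrounds also cancels the signal with left-handed $\tau$'s.}
\medskip

To prove (\ref{rule}), note that a density $x^n$ gives bin contents proportional to $q^{(n+1)i}$. A density $x^n\ln x$ gives the same factor times a linear function of $i$. The roots in (\ref{coef}) therefore make the sums with $c_i$ and $c'_j$ vanish on the spaces
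\begin{align}
V_l&={\rm span}\{1,\ \ln x,\ x,\ x^2,\ x^3\},\nonumber\\
V_\pi&={\rm span}\{1,\ \ln x,\ x,\ x\ln x,\ x^2\},
\end{align}
respectively. By (\ref{cons}) and (\ref{grid}), at least one branch has $K_i\ge\Lambda_i$. Fix everything in the event except the decay of that branch. It suffices to show that its visible density on $0<x<\Lambda_i$ lies in the appropriate space. There are three cases:\\
(a) An object measured in full has $x=K_i$, outside the bins.\\
(b) A bare $\tau$ gives a combination of $1,x^2,x^3$ for the lepton, by (\ref{frag}), and of $1,x$ for the pion.\\
(c) For a $W$ of any virtuality $M^2$, the range (\ref{px}) with $\delta=1$ contains $(0,K_i)$. The angular distribution, averaged in azimuth, is quadratic in $\cos\vartheta$. The charged daughter thus has a quadratic density up to an edge $X\ge\Lambda_i$. This settles the case of a prompt lepton. If the daughter is a $\tau$, it is left-handed, and its decay produces terms
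\beq
\int_x^X\frac{dx'}{x'}\,x'^{\,\nu}\Big(\frac{x}{x'}\Big)^n ,\qquad \nu=0,1,2 .
\eeq
Here $n=0,3$ for the lepton and $n=0,1$ for the pion. Each term is a combination of $x^n$ and $x^\nu$ if $n\ne\nu$, and equals $x^n\ln(X/x)$ if $n=\nu$. All lie in $V_l$ or $V_\pi$, as required.

For the signal, put $A_*=A(U/2)$, so that $2A_*$ is the endpoint $M_{CT_\parallel}^{max}$ of \cite{mp}. Squaring shows that $2A_*<U$ is equivalent to $\delta^2m^2<(1-\delta)U^2$, that is, to $U>U_0$. In that case take
\beq
q=(U/2A_*)^{2/11},\qquad \alpha_1=\alpha_2=A_*/\sqrt q ,
\label{choice}
\eeq
which saturates (\ref{grid}). An event in any bin other than $(0,0)$ would have
\begin{align}
k(a)+k(b)&\ge k(A_*\sqrt q)+k(A_*/\sqrt q)\nonumber\\
&=(\sqrt q+1/\sqrt q)\,U/2>U ,
\end{align}
contradicting (\ref{edge}). The signal therefore enters only the bin $(0,0)$, whose coefficient is one. That bin is populated, because $\alpha_i<A_*$ and staus are produced with $K_1\simeq K_2\simeq U/2$.

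Conversely, let $U\le U_0$ and write $A_i=A(K_i)$. The function $A$ is strictly convex, so $A_1+A_2>2A_*\ge U$, except on the null set $K_1=K_2$. We can then choose $K'_i<A_i$ with $K'_1+K'_2=U$. Consider two unpolarised $W$'s with these momentum components and with $M_i^2=4A_i(A_i-K'_i)$. By (\ref{px}), their $\tau$'s fill the rectangle $(0,A_1)\times(0,A_2)$ of the positive quadrant uniformly, just as those from the staus do. For left-handed $\tau$'s the visible distributions in this quadrant are then proportional. A weight that cancels one cancels the other, which completes the proof.

The threshold $U_0$ is low precisely where cuts fail. In the region (\ref{blind}) it is below $m_W^2/m_\chi$. For $(m,m_\chi)=(115,85)$ GeV it is 71 GeV, a recoil that the tagging jets readily supply.

The cancellation has a statistical price. For a flat background and $q=2$, one finds $\sum c_i^2q^i\simeq7.6$ and $\sum c_j'^2q^j\simeq11.0$. The error on (\ref{rule}) is then about nine times that on the lowest bin alone. This factor tends to 1 as $q\to\infty$ and to 252 as $q\to1$. Unless the spectrum is very compressed, the choice (\ref{choice}) has $q$ near 1 and keeps only a small part of the signal. We have not bounded the corresponding cost in Result 1.

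Given the rates of \cite{kz}, these results should not be read as an improved LHC mass limit. Some effects also lie outside the cancellation and would have to be estimated separately. They include detector resolution, and neutrinos unrelated to the two branches, such as those from $b$ decays or from $Z\to\nu\bar\nu$ with fakes. Finite boson widths correct Result 1. Angular acceptance, and graphs in which a lepton and its neutrino do not share a $W$ line, correct Result 2.

To sum up, the backgrounds to stau production with forward jets were reduced in \cite{km}, and the best kinematic cut can eliminate the $W$-pairs while retaining signal only if $m^2-m_\chi^2>m_W^2$. We have shown that these backgrounds obey differential equations that do not depend on how they are produced, and that the stau signal violates them. All four can therefore be cancelled exactly, within the acceptance cuts and on both sides of that boundary. With full lepton acceptance the cancellation reduces to the sum rule (\ref{rule}), which exposes the stau once the recoil exceeds $(m^2-m_\chi^2)/m_\chi$.

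\end{document}
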